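\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\noindent{\bf Proof.}\ }{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}

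\title{\Large\bf Blow-up and global-in-time existence for Brownian Fleming--Viot systems with prescribed numbers of particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fleming--Viot system is a standard particle approximation of Brownian motion conditioned to stay in a domain. Each of its $N$ particles is reinjected at the position of another one when it reaches the boundary, and the system blows up if these jumps accumulate in finite time. This never happens with two particles, while for each $N\ge3$ a three-dimensional example, depending on $N$, was found recently. We determine all the ways in which blow-up can depend on $N$. For every $d\ge2$ and every set $\cS\subset\{3,4,\dots\}$, we construct a bounded domain of $\R^d$, smooth except at one boundary point, in which the system blows up almost surely if $N\in\cS$ and is almost surely global if $N\notin\cS$. In particular, the non-extinction problem of Burdzy, Ho{\l}yst and March has a negative answer in the plane, and a single domain is a counterexample for all $N\ge3$. The tools are super-solutions for problems with reinjection of the boundary flux, an expansion of the velocity of the particle cloud in an oscillating medium, and the location of the poles of this velocity.
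\end{abstract}

\noindent{\bf AMS Class. No}: 60K35, 60J65, 35B44, 35B27

\section{Introduction}

Diffusions whose outgoing flux is put back inside the domain appear in several fields. They describe neurons that are reset after a spike, populations of constant size under selection, and algorithms that sample conditioned processes. In all these models the total mass is conserved, and the first mathematical question is whether the reinjected flux can diverge in finite time.

Here we study this question for the Fleming--Viot system of \cite{BHIM,BHM}. Let $D\subset\R^d$, $d\ge2$, be a bounded domain, that is, a bounded connected open set, and let $N\ge2$. The particles $\bX_t=(X^1_t,\dots,X^N_t)\in D^N$ move as independent Brownian motions. When one of them reaches $\partial D$, it jumps to the position of a partner chosen uniformly among the $N-1$ others. Brownian exit times have no atoms, so only one particle jumps at a time. If $\tau_1<\tau_2<\cdots$ are the jump times, the rule defines a strong Markov process up to the \emph{maximal time of existence}
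\[
T^*=\lim_{k\to\infty}\tau_k .
\]
We speak of \emph{blow-up} when $T^*<\infty$. The words extinction and explosion are also in use. Formally, the density $\rho$ of $\bX_t$ vanishes on $\partial(D^N)$ and solves
\begin{equation}\label{FP}
\partial_t\rho-\Delta\rho=\frac1{N-1}\sum_{i\ne j}\mathcal N_i\,\delta(x_i-x_j),
\qquad \mathcal N_i=-\int_{\partial D}\frac{\partial\rho}{\partial n_i}\,dS(x_i).
\end{equation}
This is the structure of the Nonlinear Noisy Leaky Integrate and Fire (NNLIF) equation \cite{CCP}, with the fluxes $\mathcal N_i$ in the role of the firing rate.

It was stated in \cite{BHM} that $T^*=\infty$ in every domain. An irreparable error in the proof was reported in \cite{BBF}, and the question became Problem 6 in Burdzy's list \cite{Bur}. Global existence was proved under regularity assumptions on $\partial D$ \cite{Lob,BBF,GK}, and blow-up was found for particles with a singular drift \cite{BBP}. Kwa\'snicki \cite{Kwa} showed that two Brownian particles never blow up, whatever the bounded domain.

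The work closest to ours is that of Lin and Lu \cite{LL1}, who gave a negative answer to the problem. For each fixed $N\ge3$ they construct a bounded domain $\Omega_N\subset\R^3$ in which the system of $N$ particles can blow up. Their theorem is three-dimensional, and the domain changes with $N$. To our knowledge, three questions were left open. Can blow-up occur in the plane? In a given bounded domain, is the system global as soon as $N$ is large enough? Is blow-up monotone in $N$? The second question is the relevant one for the particle method, where $D$ is fixed and $N\to\infty$.

We answer the three questions with one result, Theorem \ref{thm:main}. \emph{For every $d\ge2$ and every $\cS\subset\{3,4,\dots\}$ there is a bounded domain $D\subset\R^d$, whose boundary is $C^\infty$ except at one point, such that for all $N\ge2$ and all $\bx\in D^N$,}
\[
\PP_\bx(T^*<\infty)=\begin{cases}1&\text{if }N\in\cS,\\0&\text{if }N\notin\cS.\end{cases}
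\]
Thus Kwa\'snicki's theorem is the only restriction on the set of particle numbers that blow up.

Our use of super-solutions parallels the proof of global existence for the delayed NNLIF equation by C\'aceres, Roux, Salort and Schneider \cite{CRSS}, which builds on the universal super-solutions of \cite{CPSS}. Their observation is that a linear problem with reinjection of the boundary flux has a comparison principle. The flux is then controlled by one explicit super-solution, made of an interior profile and a boundary layer, and a criterion for the maximal time of existence does the rest. In \cite{CRSS} the linearity is provided by the delay. Equation \eqref{FP} is linear as it stands, and we work with its adjoint, where super-solutions are Lyapunov functions in the sense of Khasminskii \cite{Kha}. In this form, one family of super-solutions gives both global existence and blow-up.

The domain is a ball with small holes accumulating at its centre. As in the classical work of Cioranescu and Murat \cite{CM}, the holes act like a killing rate. This rate oscillates asymmetrically, which gives the cloud of particles a radial velocity. We claim no priority for this mechanism: circulation with more than two particles is the subject of \cite{LL2}, and homogenization is also used in \cite{LL1}. Barrier functions for Fleming--Viot systems appear, for another purpose, in \cite{CCJS}. The main new fact is that the velocities for different values of $N$ are linearly independent functions of the medium, so that their signs can be chosen freely.

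Throughout the paper, Brownian motions have generator $\Delta$, which only changes the unit of time. We write $\bx^{i\to j}$ for the configuration $\bx$ with $x_i$ replaced by $x_j$, and
\[
a=\frac1{N-1},\qquad J_i\Phi(\bx)=a\sum_{j\ne i}\big(\Phi(\bx^{i\to j})-\Phi(\bx)\big).
\]
The dimension $d$ and the set $\cS$ are fixed, and we put $\varepsilon_N=1$ if $N\in\cS$ and $\varepsilon_N=-1$ otherwise. Unless stated otherwise, $N\ge3$. Constants in estimates involving $N$ particles may depend on $N$. The killing rate and the domain do not.

\medskip
The paper is organized as follows. In the second section the boundary is replaced by a radial killing rate. We compute the velocity of the cloud, choose the rate so that this velocity has sign $\varepsilon_N$ for every $N$, and build the interior profile of the super-solutions. In the third section we construct the domain and the boundary layer. The fourth section contains the main result. We first give a criterion which reduces the problem to initial data concentrated near the centre, and then treat these data by comparison with the super-solutions. The short fifth section shows that, as for the NNLIF model, a delay removes the blow-up. After the conclusions, two appendices contain the theorems quoted from the literature and the computation of a residue.

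\section{The radial problem with a killing rate}\label{sec:soft}

In this section there is no boundary, and a particle at $x$ jumps at a rate $V(x)$. The corresponding operator is
\[
\cL=\sum_{i=1}^N\big(\Delta_{x_i}+V(x_i)J_i\big).
\]
We only use it as an operator on functions, and we simplify it in two steps.

\begin{enumerate}
\item {\bf A change of variables.} Let $y_i=1/|x_i|$ and $V(x)=|x|^{-4}W(1/|x|)$. On functions of $\by=(y_1,\dots,y_N)$,
\begin{equation}\label{Ly}
\cL=\sum_{i=1}^Ny_i^4\Big(\partial_{y_i}^2+\frac{3-d}{y_i}\,\partial_{y_i}+W(y_i)J_i\Big).
\end{equation}
We denote the mean, the minimum and the spread of $\by$ by
\[
\bar y=\frac1N\sum_iy_i,\qquad y_-=\min_iy_i,\qquad \ell=\max_{i,j}|y_i-y_j|.
\]
\item {\bf Frozen coefficients.} For a function $w$ on $\R$ and $\kappa>0$, let
\[
J[w]=\sum_iw(y_i)J_i,\qquad L=\Delta_\by+\kappa J[1].
\]
If $\ell\ll\bar y$ and $W\approx1+\delta w$, then $\bar y^{-4}\cL$ is close to $L+\delta J[w]$ with $\kappa=1$. We first study this operator on $\R^N$, for small $\delta$.
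\end{enumerate}

\subsection{Correctors and velocity}

For a function $\varphi$ of $n\le N$ real variables, let $\langle\varphi\rangle$ be the average of $\varphi(y_{i_1},\dots,y_{i_n})$ over all choices of distinct indices. The partner of one of these $n$ particles lies outside the group with probability $1-(n-1)a$. After relabelling, this gives
\begin{equation}\label{rule}
J[w]\langle\varphi\rangle=n\big(1-(n-1)a\big)\langle w(y_{n+1})\varphi\rangle
-\sum_{i\le n}\langle w(y_i)\varphi\rangle
+a\sum_{\substack{i,j\le n\\ i\ne j}}\langle w(y_i)\varphi(\by^{i\to j})\rangle .
\end{equation}
For $n=N$ the first term has coefficient zero and is omitted. This is the usual moment hierarchy of population genetics (compare \cite{KN}). In particular,
\begin{equation}\label{coal}
\kappa J[1]\langle\varphi\rangle=g\sum_{i<j\le n}\langle\varphi(\by^{i\to j})-\varphi\rangle,\qquad g:=2a\kappa .
\end{equation}

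Let $\cA$ be the space of symmetric functions on $\R^N$ that are finite linear combinations of the functions $e^{\ii\bk\cdot\by}$ and $(y_i-y_j)e^{\ii\bk\cdot\by}$, $\bk\in\R^N$. It is stable under $L$, and under $J[w]$ when $w$ is a trigonometric polynomial with arbitrary real frequencies. Each element of $\cA$, and each of its derivatives, is bounded by a multiple of $1+\ell$.

\begin{lemma}\label{lem:fred}
The kernel of $L$ in $\cA$ consists of the constants, and $\cA=\mathbb C\oplus L\cA$.
\end{lemma}
\begin{proof}
Consider the symmetrized monomials $\langle e^{\ii\bk\cdot\by}\rangle$ and $\langle y_1e^{\ii\bk\cdot\by}\rangle$. Iterating $L$ on one of them produces only finitely many others, since the new frequencies are partial sums of the $k_j$. Suppose that the monomial inside the bracket depends on exactly $n$ variables. By \eqref{coal}, $L$ multiplies it by $-|\bk|^2-gn(n-1)/2$, up to monomials with fewer variables, or with the same variables and lower degree. So $L$ is triangular, and its diagonal entry vanishes only for $1$ and $\bar y$. Since $L1=L\bar y=0$, these two functions span the generalized kernel. As $\bar y\notin\cA$, the generalized kernel in $\cA$ is $\mathbb C$. The result follows by linear algebra in finite-dimensional invariant subspaces of $\cA$.
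\end{proof}

Hence there are unique linear maps $\fm:\cA\to\mathbb C$ and $G:\cA\to\cA$ with
\[
-LG\varphi=\varphi-\fm\varphi,\qquad \fm G\varphi=0,
\]
and $\fm L=0$. By uniqueness, they commute with complex conjugation, with the reflection $\by\mapsto-\by$ and with the translations $\by\mapsto\by+(u,\dots,u)$. In particular, $G$ preserves the total frequency $\sum_jk_j$, and $\fm$ vanishes on terms whose total frequency is not zero.

Let $S_p=J[e^{\ii p\,\cdot}]$. Note that $S_p\bar y=\langle e^{\ii py_1}(y_2-y_1)\rangle\in\cA$. We define
\begin{equation}\label{defR}
T_\kappa(p,q,r)=\fm S_rGS_qGS_p(\ii\bar y),\qquad
R_N(g)=T_\kappa(1,1,-2)+T_\kappa(1,-2,1)+T_\kappa(-2,1,1),
\end{equation}
where $g=2a\kappa>0$. The only information we need on $R_N$ is the next lemma, which is proved in Appendix \ref{app:pole}.

\begin{lemma}[The first pole]\label{lem:pole}
For $N\ge3$, $R_N$ is a real rational function of $g$. All its poles lie in $(-\infty,-2/3]$, and $-2/3$ is a pole.
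\end{lemma}

\begin{proposition}[Velocity of the cloud]\label{prop:vel}
Let $\kappa=1$, let $\Omega\subset(0,\infty)$ be finite and linearly independent over $\mathbb Q$, and let
\begin{equation}\label{w}
w(u)=\sum_{\lambda\in\Omega}c_\lambda(\cos\lambda u+\sin2\lambda u),\qquad c_\lambda\in\R .
\end{equation}
Set $F_0=\bar y$ and $F_j=GJ[w]F_{j-1}$ for $j=1,2,3$. These functions are real, and for all $\delta\in\R$,
\begin{equation}\label{cell}
(L+\delta J[w])\sum_{j=0}^3\delta^jF_j=\delta^3v_N(w)+\delta^4J[w]F_3,
\qquad v_N(w)=\sum_{\lambda\in\Omega}\frac{c_\lambda^3}{4\lambda^5}\,R_N\Big(\frac{2a}{\lambda^2}\Big).
\end{equation}
\end{proposition}
\begin{proof}
By the definition of $G$, the left-hand side equals $\sum_{j=1}^3\delta^j\,\fm J[w]F_{j-1}+\delta^4J[w]F_3$. Write $w=\sum_p\hat w_pe^{\ii pu}$. Since $\hat w_0=0$, we have $\fm J[w]F_0=0$. Next,
\[
\fm J[w]F_1=\sum_p\hat w_p\hat w_{-p}\,\fm S_{-p}GS_p\bar y=0,
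\]
because the reflection exchanges $S_p$ and $S_{-p}$ and changes the sign of $\bar y$. Finally,
\[
\ii\,\fm J[w]F_2=\sum_{p+q+r=0}\hat w_p\hat w_q\hat w_r\,T_1(p,q,r).
\]
By rational independence, the triples in this sum are the permutations of $\pm(\lambda,\lambda,-2\lambda)$, $\lambda\in\Omega$, and for them $\hat w_p\hat w_q\hat w_r=\pm\ii c_\lambda^3/8$. The reflection shows that $T_1$ is odd. The dilation $\by\mapsto\lambda\by$ gives $T_1(\lambda p,\lambda q,\lambda r)=\lambda^{-5}T_{\lambda^{-2}}(p,q,r)$. This yields the formula for $v_N(w)$.
\end{proof}

\subsection{Choice of the killing rate}

We can now prescribe the direction of motion for finitely many values of $N$ at once.

\begin{proposition}[Prescribed signs]\label{prop:signs}
There are functions $w^{(n)}$, $n\ge3$, of the form \eqref{w}, whose sets $\Omega$ are disjoint and have a rationally independent union, such that $v_N(w^{(n)})=\varepsilon_N$ for $3\le N\le n$.
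\end{proposition}
\begin{proof}
By Lemma \ref{lem:pole}, the rational function $\tilde R_N(\mu)=R_N\big(2/((N-1)\mu)\big)$ has a pole at $-3/(N-1)$, and all its poles lie in $[-3/(N-1),0]$. In a non-trivial linear combination of the $\tilde R_N$, the leftmost pole of the term with the smallest $N$ cannot cancel. Such a combination is therefore a non-zero rational function, and it has finitely many zeros. Consequently the vectors
\[
\Big(\frac{\tilde R_N(\lambda^2)}{4\lambda^5}\Big)_{3\le N\le n}
\]
span $\R^{n-2}$ when $\lambda$ runs over any infinite subset of $(0,\infty)$. Split an infinite rationally independent subset of $(0,\infty)$ into infinite parts indexed by $n$. Write $(\varepsilon_N)_{3\le N\le n}$ as a finite linear combination of the vectors coming from the $n$-th part, and take for $c_\lambda$ the real cube roots of the coefficients.
\end{proof}

Let $\beta$ be a smooth function, positive on $(-1,1)$ and zero elsewhere, and let
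\[
w_\nu=\sum_{n\ge3}\beta(\nu-n)\,w^{(n)},\qquad\nu\in[3,\infty).
\]
By \eqref{cell}, $v_N(w_\nu)=\varepsilon_N\sum_n\beta(\nu-n)^3$ whenever $\nu\ge N$. The correctors $F_j^\nu$ associated with $w_\nu$ are polynomials in the numbers $\beta(\nu-n)$. Only finitely many $n$ and $N\le\nu$ are involved when $\nu$ stays bounded. Hence there is a non-decreasing function $\Gamma:[3,\infty)\to[1,\infty)$ such that, for all $3\le N\le\nu$,
\begin{equation}\label{Gamma}
\begin{gathered}
|w_\nu|+|w_\nu'|+|\partial_\nu w_\nu|\le\Gamma(\nu),\qquad \varepsilon_Nv_N(w_\nu)\ge1/\Gamma(\nu),\\
|J[w_\nu]F_3^\nu|+\sum_{j=1}^3\sum_{|\gamma|\le2}|\partial^\gamma_{\by,\nu}F_j^\nu|\le\Gamma(\nu)(1+\ell).
\end{gathered}
\end{equation}
We choose a smooth non-decreasing function $\nu(b)$, tending to infinity so slowly that, for large $b$,
\begin{equation}\label{slow}
\Gamma(\nu(b))\le\log b,\qquad|\nu'(b)|+|\nu''(b)|\le1/b .
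\end{equation}
A smoothed staircase in the variable $\log b$, with long enough steps, has these properties. The killing rate is defined near the origin by
\begin{equation}\label{V}
V(x)=|x|^{-4}W(1/|x|),\qquad W(y)=1+y^{-1/5}w_{\nu(y)}(y).
\end{equation}
It does not depend on $N$, and it satisfies
\begin{equation}\label{Vest}
V(x)=(1+o(1))|x|^{-4},\qquad|\nabla V(x)|\le C|x|^{-6}\qquad\text{as }x\to0 .
\end{equation}

\subsection{The interior profile}

Fix $N\ge3$. For a large number $y_0$, we work in the set
\[
\cU=\{\by:\ y_-\ge y_0,\ \ \ell\le y_-^{1/10}\}.
\]
A jump $\by\mapsto\by^{i\to j}$ does not decrease $y_-$ and does not increase $\ell$, so $\cU$ is stable under jumps. We define a corrected position, a measure of the spread, and a margin:
\[
Y=\bar y+\sum_{j=1}^3\bar y^{-j/5}F_j^{\nu(\bar y)}(\by),\qquad
H=\bar y^{-4}\sum_{i<j}(y_i-y_j)^{40},\qquad
Z=\bar y^{-4}+\alpha H,
\]
where $\alpha=a/(4N)$. Note that $0\le H\le N^2$ on $\cU$.

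\begin{definition}\label{def:adm}
A function $f\in C^2([y_0/2,\infty))$ is admissible if, for all $u\ge y_0/2$,
\[
\frac1u\le-\varepsilon_N\,uf'(u)\le\min(f(u),1),\qquad u|f''(u)|\le2|f'(u)| .
\]
\end{definition}
For such a function, $f$ and $f'$ change by a factor $1+o(1)$ when $u$ does.

\begin{proposition}[Interior profile]\label{prop:soft}
If $y_0$ is large enough, then for every admissible $f$ the function $F=f(Y)+H$ satisfies
\begin{equation}\label{softineq}
\cL F\le-4N\bar y^4Z\qquad\text{on }\cU .
\end{equation}
Moreover, the functions $J_iF+Z$ and their derivatives in $\by$ of order at most two are bounded on $\cU$ by a constant $C_1$ independent of $y_0$ and $f$. Finally, uniformly in $f$ as $\bar y\to\infty$ in $\cU$,
\begin{equation}\label{fY}
f(Y)=(1+o(1))f(\bar y),\qquad J_i\big(f(Y)\big)=o(f(\bar y)).
\end{equation}
\end{proposition}
\begin{proof}
Let $\delta=\bar y^{-1/5}$ and $Y_b(\by)=\bar y+\sum_{j=1}^3b^{-j/5}F_j^{\nu(b)}(\by)$, so that $Y=Y_b$ at $b=\bar y$. On $\cU$ we have $\delta(1+\ell)\log\bar y=o(1)$. Thus \eqref{Gamma} and \eqref{slow} give, for $|b-\bar y|\le\ell$,
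\[
Y_b=\bar y+o(1),\qquad|\nabla_\by Y_b|+|\nabla^2_\by Y_b|\le C,\qquad
|\partial_bY_b|+|\partial_b^2Y_b|+|\partial_b\nabla_\by Y_b|\le C/\bar y .
\]
It follows that $Y=\bar y+o(1)$, that its first and second derivatives are bounded, and that a jump changes it by $O(1+\ell)$. This gives \eqref{fY}. The first and second derivatives of $H$ are also bounded on $\cU$, and $\cU$ is stable under jumps, so we obtain the constant $C_1$.

We now compute $\cL Y$. With $b$ set equal to $\bar y$ after the operators are applied,
\[
\partial_{y_i}^2Y=\partial_{y_i}^2Y_b+O(1/\bar y),\qquad J_iY=J_iY_b+O(\ell/\bar y).
\]
In addition, $(y_i/\bar y)^4=1+O(\ell/\bar y)$ and $W(y_i)=1+\delta w_{\nu(\bar y)}(y_i)+O(\ell/\bar y)$. Inserting this in \eqref{Ly} and using \eqref{cell}, we find
\begin{align*}
\bar y^{-4}\cL Y&=(L+\delta J[w_{\nu(b)}])Y_b+O\big((1+\ell)^2/\bar y\big)\\
&=\bar y^{-3/5}v_N(w_{\nu(\bar y)})+O(\bar y^{-7/10}\log\bar y)+O(\bar y^{-4/5}).
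\end{align*}
For large $y_0$ we have $\nu(\bar y)\ge N$, hence $\varepsilon_Nv_N(w_{\nu(\bar y)})\ge1/\log\bar y$, and so $\varepsilon_N\bar y^{-4}\cL Y\ge\bar y^{-2/3}$. Taylor's formula and admissibility then give
\begin{equation}\label{Lf}
\bar y^{-4}\cL f(Y)\le-|f'(Y)|\Big(\bar y^{-2/3}-C\frac{(1+\ell)^2}{\bar y}\Big)\le-\bar y^{-3}.
\end{equation}

Next, let $H_0=\sum_{i<j}(y_i-y_j)^{40}$. By \eqref{coal}, $J[1]H_0=-2aH_0$. After a jump, the value of $H_0$ is at most $N^2\ell^{40}\le N^2H_0$, and $\bar y^{-4}$ is multiplied by $1+o(1)$. Since $W=1+o(1)$, the jump terms contribute $(-2a+o(1))H$ to $\bar y^{-4}\cL H$. The differential terms contribute at most $C\bar y^{-4}\ell^{38}\le\frac a2H+C\bar y^{-4}$. Therefore
\[
\bar y^{-4}\cL H\le-aH+C\bar y^{-4}.
\]
Adding \eqref{Lf} and increasing $y_0$, we get \eqref{softineq}.
\end{proof}

\section{The perforated domain}\label{sec:domain}

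We now replace the rate $V$ by holes. The domain is defined as a sublevel set of a potential $\chi$ with $\Delta\chi\approx V$. In this way $\chi$ equals $1$ exactly on the holes, and it can be used as a boundary layer. A second function $\theta$ will absorb the errors that this layer creates. Nothing in this section depends on $N$. We set $s(x)=e^{-1/|x|}$, with $s(0)=0$.

\begin{proposition}[Construction of the domain]\label{prop:domain}
There are a set $\cZ\subset B(0,1/4)\setminus\{0\}$, accumulating only at $0$, and non-negative $C^2$ functions $\chi,\theta$ on $\R^d\setminus(\cZ\cup\{0\})$, with $\chi\to+\infty$ at each point of $\cZ$, such that
\[
D=\{x\notin\cZ\cup\{0\}:\ \chi(x)<1\}
\]
has the following properties.
\begin{enumerate}
\item $D$ is connected. It is the unit ball minus the origin and minus disjoint compact star-shaped holes with $C^\infty$ boundary, one around each $z\in\cZ$.
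\item The set $\{1/2\le\chi\le1\}$ is a disjoint union of compact sets, called collars, on which $\nabla\chi\ne0$. One collar lies along the unit sphere, and there is one in $B(z,s(z)^2)$ for each $z\in\cZ$.
\item $\Delta\chi\ge0$ in $D$. For $x\in\overline D\setminus\{0\}$ close enough to $0$, and with $s=s(x)$,
\begin{equation}\label{layer}
|\Delta\chi-V|\le s^{1/4},\qquad\theta\le s^{1/4},\qquad\Delta\theta\le s^{1/4}-s^{-1/4}(\chi+|\nabla\chi|).
\end{equation}
\item For small $r$, $\int_{|x|<r}\chi\,dx\le e^{-1/(4r)}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Partition $\R^d\setminus\{0\}$ into the maximal half-open dyadic cubes $Q$ whose side is at most $\inf_Qs^2$. For a small $r_1>0$, let $\cZ$ be the set of their centres that lie in $B(0,r_1)$. Denote by $Q_z$ the cube with centre $z$ and by $h_z$ its side, and let $m_z=V(z)h_z^d$.

In the estimates below, $y=1/|x|$ and $s=s(x)$. Since $|\nabla s|=sy^2$, for $z\in\cZ$ and $|x-z|\le3s(z)$ we have, using \eqref{Vest},
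\begin{equation}\label{compar}
s(z)=s\,(1+O(sy^2)),\qquad V(z)=V(x)+O(sy^6).
\end{equation}
By maximality, $s(z)^2/3\le h_z\le s(z)^2$ if $r_1$ is small. So $\cZ$ accumulates only at $0$.

Let $\psi$ be smooth and non-increasing, with $\psi=1$ on $[0,1/2]$ and $\psi=0$ on $[1,\infty)$. For $0<r<1$ define
\[
K_r(x)=\frac1{|\mathbb S^{d-1}|}\int_{|x|}^\infty u^{1-d}\psi\Big(\frac ur\Big)du,\qquad
\Lambda_r(x)=\int_{|x|}^\infty u^{2-d}\psi\Big(\frac u{2r}\Big)du .
\]
For $x\ne0$ we have $\Delta K_r=\eta_r$, where $\eta_r=r^{-d}\eta(\cdot/r)$ and $\eta(x)=-|\mathbb S^{d-1}|^{-1}|x|^{1-d}\psi'(|x|)$ is a smooth probability density. Direct computation also gives
\begin{gather}
K_r/r+|\nabla K_r|\le C|x|^{1-d}\one_{|x|\le r},\label{Kest}\\
\Lambda_r\le CrK_r+Cr^{3-d}\one_{|x|\le2r},\qquad
\Delta\Lambda_r\le-|x|^{1-d}\one_{|x|\le r}+Cr^{1-d}\one_{|x|\le2r}.\label{Lest}
\end{gather}
We set
\[
\chi(x)=(2|x|-1)_+^3+\sum_{z\in\cZ}m_zK_{s(z)}(x-z),\qquad
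\theta(x)=\sum_{z\in\cZ}\frac{m_z}{\sqrt{s(z)}}\,\Lambda_{s(z)}(x-z).
\]
The sums are locally finite away from $0$ and are supported in $B(0,2r_1)$. The first term of $\chi$ is convex, so $\Delta\chi\ge0$.

\emph{Shape of the holes.} Let $0<|x|\le1/2$. If $x\notin Q_z$, then $|x-z|\ge c|x-x'|$ for all $x'\in Q_z$. By \eqref{compar} and \eqref{Kest}, the sum of the terms of $\chi$ with $x\notin Q_z$ is bounded, together with its gradient, by
\[
Cy^4\int_{|x'|\le2s}|x'|^{1-d}dx'\le Cy^4s .
\]
The term with $x\in Q_z$, if there is one, is at most $Cy^4sh_z$ when $|x-z|\ge h_z/4$. Hence, for small $r_1$, we have $\chi(x)<1/4$ unless $x$ belongs to one of the balls $B_z=B(z,h_z/4)$.

Suppose that $x\in B_z$ and $\chi(x)\ge1/2$. The term indexed by $z$ is then at least $1/4$, so $m_z|x-z|^{1-d}\ge c/s$ by \eqref{Kest}. The derivative of this term along the ray issued from $z$ is $-m_z|x-z|^{1-d}/|\mathbb S^{d-1}|$, which dominates the gradient of the other terms. Thus, on each ray, $\chi$ crosses each level in $[1/2,\infty)$ exactly once inside $B_z$, and transversally. The implicit function theorem gives the description of the holes and of the collars. The closed balls $\overline{B_z}$ are disjoint and locally finite away from $0$. As $d\ge2$, a path in the punctured unit ball can be diverted along the spheres $\partial B_z$, and so $D$ is connected.

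\emph{Estimates near the origin.} For small $|x|$,
\[
\Delta\chi(x)=\sum_zV(z)\int_{Q_z}\eta_{s(z)}(x-z)\,dx',\qquad
V(x)=\sum_zV(x)\int_{Q_z}\eta_s(x-x')\,dx' .
\]
Only cubes contained in $B(x,2s)$ contribute. For $x'$ in such a cube $Q_z$,
\[
|\eta_{s(z)}(x-z)-\eta_s(x-x')|\le Cs^{-d-1}\big(|s(z)-s|+|z-x'|\big)\le Cs^{1-d}y^2 .
\]
With \eqref{compar}, we get $|\Delta\chi-V|\le Csy^6$. The sum of the $m_z$ over $|x-z|\le2s(z)$ is at most $Cy^4s^d$. So \eqref{Kest} and \eqref{Lest} give
\[
\theta\le Cs^{1/2}\chi+Cy^4s^{5/2},\qquad
\Delta\theta\le-cs^{-1/2}(\chi+|\nabla\chi|)+Cy^4s^{1/2}.
\]
Since $s=e^{-y}$ and $\chi\le1$ on $\overline D\setminus\{0\}$, this proves \eqref{layer}. Finally, $\int K_r\le Cr^2$, whence $\int_{|x|<r}\chi\le C\sup_{|z|\le2r}V(z)s(z)^2\le Cr^{-4}e^{-1/r}$ for small $r$.
\end{proof}

Until the end of Section \ref{sec:main}, $D$ is this domain. Note that $\chi=1$ on $\partial D\setminus\{0\}$, and that Brownian motion does not hit the origin. We denote by $B_t$ a single Brownian motion and by $\zeta$ its exit time from $D$. For large $y$, let
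\[
A(y)=\big\{x\in D:\ \big|\,|x|^{-1}-y\big|\le y^{1/20},\ \ \chi(x)\le1/y\big\}.
\]

\begin{lemma}[Lifetime of one particle]\label{lem:life}
Fix $u>0$. Uniformly over $x\in D$, as $y=1/|x|\to\infty$ and with $T=uy^{-4}$,
\[
\PP_x(\zeta>T)=(1-\chi(x))e^{-u}+o(1),\qquad\PP_x\big(\zeta>T,\ B_T\notin A(y)\big)=o(1).
\]
\end{lemma}
\begin{proof}
Let $\sigma$ be the exit time from the ball $B(x,y^{-2+1/40})$. By Brownian scaling, $\PP_x(\sigma\le T)\to0$. At points $x'$ of this ball, $||x'|^{-1}-y|\le y^{1/20}$, and $\Delta\chi(x')=(1+o(1))y^4$ if $x'\in D$. By property 4 of Proposition \ref{prop:domain},
\[
\EE_x[\chi(B_T);\,T<\zeta\wedge\sigma]\le CT^{-d/2}e^{-y/8}=o(1/y).
\]
Markov's inequality gives the second assertion. For the first one, let $q(u)=\PP_x(\zeta>uy^{-4})$. Dynkin's formula for $\chi$ at the time $T\wedge\zeta\wedge\sigma$ reads
\[
1-q(u)=\chi(x)+\int_0^uq(u')\,du'+o(1).
\]
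The error is bounded when $u$ stays bounded, and it tends to zero for each $u>0$. We solve this linear integral equation and conclude by dominated convergence.
\end{proof}

\section{Blow-up and global existence}\label{sec:main}

This section contains the proof of the main result. The super-solutions only control configurations in which all the particles are close to the origin, at nearly the same distance from it. We begin by showing that these configurations decide the behaviour of all the others.

\subsection{A criterion for the finiteness of the maximal time}

\begin{lemma}[Zero--one law]\label{lem:01}
If $\inf_{\bx\in D^N}\PP_\bx(T^*<\infty)>0$, then $T^*<\infty$ almost surely for all initial data. If $\inf_{\bx\in D^N}\PP_\bx(T^*>1)>0$, then $T^*=\infty$ almost surely for all initial data.
\end{lemma}
\begin{proof}
Each $\tau_k$ is finite, because $D$ is bounded. Let $\mathcal F_k$ be the history up to $\tau_k$. In the first case $\PP(T^*<\infty\,|\,\mathcal F_k)\ge c>0$, and this martingale converges to $\one_{T^*<\infty}$. In the second case $\PP(T^*>\tau_k+1\,|\,\mathcal F_k)\ge c>0$. The indicators of $\{T^*>\tau_k+1\}$ converge to $\one_{T^*=\infty}$, so these conditional probabilities converge to $\one_{T^*=\infty}$ in $L^1$.
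\end{proof}

\begin{lemma}\label{lem:local}
Almost surely on $\{T^*<\infty\}$, we have $\inf_{t<T^*}\min_i|X^i_t|=0$.
\end{lemma}
\begin{proof}
For $r>0$, let $D_r$ be the unit ball minus the finitely many holes that meet $\{|x|\ge r/2\}$. It is a smooth bounded domain, so the system in $D_r$ is global by Theorem \ref{thm:BBF}. The systems in $D$ and $D_r$ can be coupled so that they coincide as long as all the particles stay in $\{|x|>r\}$. We conclude by taking $r=1/n$, $n\to\infty$.
\end{proof}

We next introduce super-solutions for the adjoint of \eqref{FP}. The reinjection term becomes a non-local boundary inequality.

\begin{definition}[Super-solutions]\label{def:super}
Let $U$ be a relatively closed subset of $(\overline D\setminus\{0\})^N$. A function $\Phi$, of class $C^2$ near $U$, is a super-solution on $U$ if it is defined and non-negative at all the points $\bx$ and $\bx^{i\to j}$ with $\bx\in U$, and
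\[
\Delta\Phi\le-1\quad\text{in }U\cap D^N,\qquad J_i\Phi(\bx)\le0\quad\text{if }\bx\in U\text{ and }x_i\in\partial D .
\]
\end{definition}

\begin{theorem}[Comparison]\label{thm:comp}
Let $\Phi$ be a super-solution on $U$, let $\bx\in U\cap D^N$, and let $\sigma=\inf\{t<T^*:\bX_t\notin U\}\wedge T^*$. Then
\[
\EE_\bx[\sigma]+\EE_\bx[\Phi(\bX_\sigma);\,\sigma<T^*]\le\Phi(\bx),\qquad\text{and}\qquad\sup_{t<\sigma}\Phi(\bX_t)<\infty\quad\text{a.s.}
\]
\end{theorem}
\begin{proof}
Between two jumps and before $\sigma$, It\^o's formula shows that $\Phi(\bX_t)+t$ is a non-negative local supermartingale, hence a supermartingale. On $\{\tau_k\le\sigma\}$, the left limit $\bX_{\tau_k-}$ belongs to $U$ and has one coordinate, say the $i$-th, on $\partial D$. This event is determined before the partner is chosen, so the conditional mean of the jump of $\Phi$ is $J_i\Phi(\bX_{\tau_k-})\le0$. Thus $\Phi(\bX_{t\wedge\sigma\wedge\tau_k})+t\wedge\sigma\wedge\tau_k$ is a non-negative supermartingale for each $k$. We let $t,k\to\infty$, using Fatou's lemma for the first assertion and the maximal inequality for the second.
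\end{proof}

The next lemma says that one particle can collect all the others, with a probability that does not depend on the geometry. Let $\mu(x)>0$ be the smallest time such that $\PP_x(\zeta\le\mu(x))=1/2$. Since $D$ lies in the unit ball, $\EE_x\zeta\le1/(2d)$, and so $\mu\le1$.

\begin{lemma}[Regrouping]\label{lem:regroup}
Let $A\subset D$ be a Borel set, $T>0$ and $\bx\in D^N$. Assume that $\PP_{x_1}(\zeta>T,\,B_T\in A)\ge p>0$ and that $\mu(x_i)\le T$ for all $i\ge2$. Then
\[
\PP_\bx\big(T^*>T,\ \bX_T\in A^N\big)\ge(p/2)^N(a/2)^{N-1}.
\]
\end{lemma}
\begin{proof}
We build the system with independent Brownian increments for each life of each particle, and with independent choices of partners. Let $B$ be the path of the first particle during its first life. Let $E=\{\zeta>T,\,B_T\in A\}$ and $\pi(t,x)=\PP_x(\zeta>T-t,\,B_{T-t}\in A)$. The martingale $\pi(t,B_t)\one_{t<\zeta}$ is the conditional probability of $E$ at time $t$. By optional stopping, the probability that it takes a value at most $p/2$ before $T$ and that $E$ occurs is at most $p/2$. Hence the event
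\[
E'=E\cap\{\pi(t,B_t)>p/2\text{ for all }t<T\}
\]
has probability at least $p/2$.

Condition on a path $B$ in $E'$. For $i\ge2$, consider the event that particle $i$ ends its first life before $T$, chooses the partner $1$, and then stays in $D$ up to time $T$, when it lies in $A$. These events are conditionally independent, and each has probability at least $\frac12\cdot a\cdot\frac p2$. If they all occur, there are exactly $N-1$ jumps in $[0,T]$ and $\bX_T\in A^N$.
\end{proof}

\begin{theorem}[Reduction to concentrated data]\label{thm:crit}
Let $\mathcal P(\bx)$ be either $\PP_\bx(T^*<\infty)$ or $\PP_\bx(T^*>1)$. Assume that for some $y_1$ and $c_0>0$,
\[
\mathcal P\ge c_0\quad\text{on }A(y)^N\quad\text{for all }y\ge y_1 .
\]
Then, for all initial data in $D^N$, almost surely $T^*<\infty$ in the first case and $T^*=\infty$ in the second.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:01}, it suffices to show that $\inf_{D^N}\mathcal P>0$. In both cases the strong Markov property gives $\mathcal P(\bx)\ge\EE_\bx[\mathcal P(\bX_\sigma);\sigma<T^*]$ for every stopping time $\sigma$. Since $1/e<1/2$ and $1/(8e^2)>1/100$, Lemma \ref{lem:life} allows us to increase $y_1$ so that, for $x\in D$ with $y=1/|x|\ge y_1/2$,
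\begin{equation}\label{med}
\mu(x)\le y^{-4},\qquad\text{and}\qquad\PP_x\big(\zeta>2y^{-4},\,B_{2y^{-4}}\in A(y)\big)\ge\frac1{100}\quad\text{if }\chi(x)\le\frac78 .
\end{equation}
In particular, $A(y_1)$ has positive Lebesgue measure. Call a configuration \emph{ready} if, after relabelling, $\chi(x_1)\le7/8$ and, with $y=1/|x_1|$, either $y<y_1$ or $\mu(x_i)\le2y^{-4}$ for all $i\ge2$.

\emph{Step 1: $\mathcal P$ is bounded below on ready configurations.} If $y\ge y_1$, we apply Lemma \ref{lem:regroup} with $T=2y^{-4}$, $A=A(y)$ and $p=1/100$. If $y<y_1$, then $x_1$ lies in the compact set $\{\chi\le7/8,\ |x|\ge1/y_1\}\subset D$. The Dirichlet heat kernel of the connected set $D$ is positive and continuous. So the lemma applies with $T=1$, $A=A(y_1)$ and some $p>0$ independent of $\bx$.

\emph{Step 2: all the particles are in the same collar $\mathcal C$.} Since $\nabla\chi\ne0$ on the compact set $\mathcal C$, the function $\sum_i(e^k-e^{k(1-\chi(x_i))})$ has Laplacian at most $-1$ on $\mathcal C^N$ when $k$ is large. Its $i$-th term is maximal when $x_i\in\partial D$, so it is a super-solution on $\mathcal C^N$. By Theorem \ref{thm:comp}, the corresponding time $\sigma$ is almost surely finite, and Lemma \ref{lem:local} then gives $\sigma<T^*$. Jumps keep the particles in $\mathcal C$. Thus $\bX_\sigma\in\mathcal C^N$, and one particle, say the first, satisfies $\chi=1/2$ at that time. If $y=1/|X^1_\sigma|\ge y_1$, the diameter of $\mathcal C$ is exponentially small in $y$, and \eqref{med} gives $\mu(X_\sigma^i)\le2y^{-4}$ for all $i$, provided $y_1$ is large. So $\bX_\sigma$ is ready, and the bound of Step 1 holds on $(\mathcal C\cap D)^N$ for every collar.

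\emph{Step 3: general data.} Relabel so that $T=\mu(x_1)$ is the largest of the $\mu(x_i)$. If $\chi(x_1)\le7/8$, the configuration is ready by \eqref{med}. Otherwise $x_1$ lies in a collar $\mathcal C$. The non-negative supermartingale $1-\chi(B_{t\wedge\zeta})$ then starts below $1/8$, so it reaches $1/2$ with probability at most $1/4$. Hence $\PP_{x_1}(\zeta>T,\,B_T\in\mathcal C)\ge1/2-1/4$. Lemma \ref{lem:regroup}, with $A=\mathcal C\cap D$ and $p=1/4$, brings us back to Step 2.
\end{proof}

\subsection{Super-solutions and control of the jumps}

We add the boundary layer of Section \ref{sec:domain} to the interior profile $F=f(Y)+H$ of Proposition \ref{prop:soft}. Write $\chi_i=\chi(x_i)$ and $\Pi=\sum_{i<j}\chi_i\chi_j$, and let
\[
U_0=\{\bx\in(\overline D\setminus\{0\})^N:\ \by\in\cU\},\qquad
U=\{\bx\in U_0:\ \chi_i\chi_j\le1/2\text{ for all }i\ne j\}.
\]
With $C_2=6C_1+N^2+1$, we define
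\begin{equation}\label{Phi}
\Phi=F+\sum_i\chi_i\,(J_iF+Z)+C_2\Pi+\sum_i\theta(x_i).
\end{equation}
The second term anticipates the jump of a particle that is close to a hole. The third one pays for the configurations in which two particles are close to holes.

\begin{proposition}[Super-solutions]\label{prop:super}
If $y_0$ is large enough, then for every admissible $f$ the function $\Phi$ is a super-solution on $U$, and
\begin{equation}\label{lower}
\Phi\ge\tfrac12f(\bar y)+\alpha H+\Pi\qquad\text{on }U_0 .
\end{equation}
Moreover, $A(y)^N\subset U$ for large $y$, and uniformly in $f$ as $y\to\infty$,
\begin{equation}\label{upper}
\Phi\le2f(y)+o(1)\qquad\text{on }A(y)^N .
\end{equation}
\end{proposition}
\begin{proof}
We check the four properties in turn.
\begin{itemize}
\item \emph{Lower bound.} By \eqref{fY}, $f(Y)+\sum_i\chi_iJ_i(f(Y))\ge f(\bar y)/2$. We also have $\sum_i\chi_i\le1+\Pi$, since this inequality is affine in each $\chi_i\in[0,1]$ and holds on $\{0,1\}^N$. As $J_iH\ge-H$,
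\[
H+\sum_i\chi_i(J_iH+\alpha H)\ge H\Big(1-(1-\alpha)\sum_i\chi_i\Big)\ge\alpha H-N^2\Pi .
\]
This proves \eqref{lower}. Since $U_0$ is stable under jumps, the sign condition of Definition \ref{def:super} holds.

\item \emph{Interior inequality.} By Proposition \ref{prop:soft}, the first and second derivatives of $J_iF+Z$ with respect to $\bx$ are $O(\bar y^4)$. Also $\Delta\Pi=\sum_{i\ne j}\chi_j\Delta\chi(x_i)\le C\bar y^4\sum_j\chi_j$. Therefore, in $U\cap D^N$,
\[
\Delta\Phi\le\cL F+Z\sum_iV(x_i)+\sum_i\Big[C_1|\Delta\chi-V|+C\bar y^4(\chi+|\nabla\chi|)+\Delta\theta\Big](x_i).
\]
Since $s(x_i)\le e^{-\bar y/2}$, \eqref{layer} shows that the last sum is at most $1$ for large $y_0$. Using \eqref{softineq} and $V(x_i)\le2\bar y^4$, we get $\Delta\Phi\le-2N\bar y^4Z+1\le-1$.

\item \emph{Boundary inequality.} Let $\bx\in U$ with $x_i\in\partial D$. Then $\chi_i=1$, and so $\chi_j\le1/2$ for $j\ne i$. Let $\Sigma=\sum_{k\ne i}\chi_k$, and let $\Phi_0$ be the part of $C_2\Pi+\sum_k\theta(x_k)$ that does not involve the index $i$. Then
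\begin{align*}
\Phi(\bx)&\ge F(\bx)+J_iF(\bx)+Z(\bx)-C_1\Sigma+C_2\Sigma+\Phi_0,\\
\Phi(\bx^{i\to j})&\le F(\bx^{i\to j})+2C_1\Sigma+C_2\chi_j\Sigma+\theta(x_j)+\Phi_0 .
\end{align*}
The average of $F(\bx^{i\to j})$ over $j\ne i$ is $F(\bx)+J_iF(\bx)$. Hence
\[
J_i\Phi(\bx)\le(3C_1-C_2/2)\Sigma+\max_j\theta(x_j)-\bar y^{-4}\le0,
\]
by \eqref{layer} and the choice of $C_2$.

\item \emph{Upper bound.} On $A(y)^N$ we have $y_-\ge y-y^{1/20}$, $\ell\le2y^{1/20}$ and $\chi_i\le1/y$. So $A(y)^N\subset U$ for large $y$, and $H=O(y^{-2})$ there. The last three terms of \eqref{Phi} tend to zero, and $f(Y)\le2f(y)$ by \eqref{fY}.
\end{itemize}
\end{proof}

Two choices of the function $f$ now give the two possible behaviours.

\begin{theorem}[Blow-up for a prescribed set of particle numbers]\label{thm:main}
Let $d\ge2$ and $\cS\subset\{3,4,\dots\}$. There is a bounded domain $D\subset\R^d$, whose boundary is $C^\infty$ except at one point, such that for every $N\ge2$ and every $\bx\in D^N$:
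\begin{enumerate}
\item[i)] if $N\in\cS$, then $\PP_\bx(T^*<\infty)=1$;
\item[ii)] if $N\notin\cS$, then $\PP_\bx(T^*=\infty)=1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $D$ be the domain of Proposition \ref{prop:domain}. The case $N=2$ is Theorem \ref{thm:Kwa}, so let $N\ge3$. Fix $y_0\ge44/\alpha$, large enough for Proposition \ref{prop:super} and such that $\bar y^4\le2y_-^4$ and $\max_iy_i\le2y_-$ on $\cU$.

Start the system from $\bx\in A(y)^N$, with $y$ large, and let $\sigma$ be the time associated with $U$ in Theorem \ref{thm:comp}. On $\{\sigma<T^*\}$, the point $\bX_\sigma$ belongs to $U_0$, which is relatively closed and stable under jumps. By right-continuity, it also belongs to the closure of $D^N\setminus U$. Hence, at this point, either $y_-=y_0$, or $\ell=y_-^{1/10}$, or $\Pi\ge1/2$. In the second case $H\ge(y_-/\bar y)^4\ge1/2$. By \eqref{lower}, for any admissible $f$,
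\begin{equation}\label{exit}
\text{on }\{\sigma<T^*\},\qquad y_-=y_0\ \text{ at time }\sigma\qquad\text{or}\qquad\Phi(\bX_\sigma)\ge\alpha/2 .
\end{equation}

\emph{i)} Here $\varepsilon_N=1$, and $f(u)=1/u$ is admissible. By \eqref{lower} and \eqref{exit}, $\Phi(\bX_\sigma)\ge1/(4y_0)$ on $\{\sigma<T^*\}$. Theorem \ref{thm:comp} and \eqref{upper} give $\EE_\bx\sigma<\infty$ and
\[
\PP_\bx(\sigma<T^*)\le4y_0\Phi(\bx)\le1/2
\]
for all large $y$. So $T^*=\sigma<\infty$ with probability at least $1/2$, and Theorem \ref{thm:crit} applies.

\emph{ii)} Here $\varepsilon_N=-1$, and we take
\[
f(u)=\frac4{y_0}-\frac1u+\frac{\log u}{y_0\log y}.
\]
For $u\ge y_0/2$ we have
\[
\frac1u\le uf'(u)=\frac1u+\frac1{y_0\log y}\le\frac2{y_0}+\frac1{y_0\log y}\le\min(f(u),1),
\]
and $u|f''|\le2f'$. Thus $f$ is admissible. Since $f(y)\le5/y_0$, \eqref{upper} gives $\Phi(\bx)\le11/y_0\le\alpha/4$ for all large $y$.

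By Theorem \ref{thm:comp}, almost surely $\sigma$ is finite and $\Phi(\bX_t)$ is bounded on $[0,\sigma)$. As $f(u)\to\infty$ when $u\to\infty$, \eqref{lower} shows that $\bar y$ is bounded on $[0,\sigma)$. The particles therefore stay away from the origin, and Lemma \ref{lem:local} gives $\sigma<T^*$ almost surely.

By Theorem \ref{thm:comp} again, $\Phi(\bX_\sigma)<\alpha/2$ with probability at least $1/2$. On this event, \eqref{exit} and \eqref{lower} give $y_-=y_0$ and $\Pi<1/4$ at time $\sigma$. So one particle lies in the compact set
\[
\{\chi\le1/2,\ |x|\ge1/(2y_0)\}\subset D,
\]
which does not depend on $y$. From any such configuration, Lemma \ref{lem:regroup} with $T=1$ and $A=D$ bounds the probability of $\{T^*>1\}$ from below by a constant $c>0$. By the strong Markov property, $\PP_\bx(T^*>1)\ge c/2$ on $A(y)^N$ for all large $y$, and Theorem \ref{thm:crit} applies.
\end{proof}

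\begin{corollary}\label{cor:class}
Let $d\ge2$. A set $\cS\subset\{2,3,\dots\}$ is the set of particle numbers for which blow-up can occur in some bounded domain of $\R^d$ if and only if $2\notin\cS$. In particular, there is a bounded planar domain in which the system blows up almost surely for every $N\ge3$ and all initial data.
\end{corollary}
\begin{proof}
Combine Theorems \ref{thm:main} and \ref{thm:Kwa}.
\end{proof}

\begin{remark}
For $\cS=\{3,4,\dots\}$, no system with $N\ge3$ has a stationary distribution on $D^N$. The approximation of the first Dirichlet eigenfunction by stationary distributions, proved in \cite{BHM} under a regularity assumption, therefore cannot be extended to all bounded domains, even along a subsequence of values of $N$.
\end{remark}

\section{Global existence for the delayed system}

For the NNLIF equation, blow-up disappears as soon as the interaction is delayed \cite{CRSS}. The same is true here, because the particles decouple on each time interval of the length of the delay. Let $\vartheta>0$ and put $\bX_t=\bx$ for $t\in[-\vartheta,0]$. In the \emph{delayed system}, a particle that reaches the boundary at time $t$ and chooses the partner $j$ restarts at once from $X^j_{t-\vartheta}$. Paths are right-continuous.

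\begin{proposition}[Global existence with delay]
For every bounded open set $D$, every $N\ge3$, every $\vartheta>0$ and every $\bx\in D^N$, the delayed system has almost surely finitely many jumps in each bounded time interval.
\end{proposition}
\begin{proof}
Suppose that the system has been constructed up to time $n\vartheta$, with finitely many jumps, no two of them simultaneous. Given this history, the paths $\gamma_j(t)=X^j_{t-\vartheta}$ are known for $t\le(n+1)\vartheta$, and the particles evolve independently up to that time.

Assume that the jumps of particle $i$ first accumulate at $t_0\in(n\vartheta,(n+1)\vartheta]$. At most one of the left limits $\gamma_j(t_0-)$ lies on $\partial D$. As $N\ge3$, there is $j\ne i$ with $\gamma_j(t_0-)\in D$. Almost surely, each partner appears infinitely often in the sequence of choices of particle $i$. So this particle travels a distance bounded away from zero, without jumping, during infinitely many time intervals that shrink to $t_0$. This contradicts the continuity of its driving Brownian motion.

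Thus there are finitely many jumps up to time $(n+1)\vartheta$. The jump times of different particles are conditionally independent and have no atoms, so they are distinct. The result follows by induction on $n$.
\end{proof}

\section{Conclusions and open problems}

We have described how blow-up of the Brownian Fleming--Viot system in a bounded domain can depend on the number of particles. Two particles always exist globally \cite{Kwa}. From three particles on, every pattern of blow-up and global existence occurs, in every dimension $d\ge2$, and one singular boundary point is enough. Compared with the theorem of \cite{LL1}, this settles the planar case, shows that taking $N$ large does not restore global existence, and rules out monotonicity in $N$ in either direction. Both behaviours follow from a scheme resembling that of \cite{CRSS}: a comparison principle compatible with the reinjection, an explicit super-solution, and a criterion for the maximal time of existence.

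Our planar domains have infinitely many holes, and we do not know which sets $\cS$ occur for simply connected ones. The construction also gives no useful estimate of the size of $T^*$ as $N\to\infty$ in $\cS$. Finally, we have not addressed the continuation of the system after $T^*$, for which the limit $\vartheta\to0$ in the delayed system is a natural candidate.

\appendix

\section{Results quoted from the literature}

We use two known theorems on global existence.

\begin{theorem}[{\cite[Theorem 5.1]{BBF}}]\label{thm:BBF}
Let $N\ge3$ and $d\ge2$. There is $c(N,d)>0$ such that $T^*=\infty$ almost surely, for all initial data, in every bounded Lipschitz domain of $\R^d$ with Lipschitz constant less than $c(N,d)$.
\end{theorem}
The Lipschitz constant refers to local charts of the boundary, so the theorem covers all bounded smooth domains.

\begin{theorem}[{\cite[Corollary 1.4]{Kwa}}]\label{thm:Kwa}
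If $N=2$, then $T^*=\infty$ almost surely, for all initial data, in every bounded domain of $\R^d$.
\end{theorem}

\section{The first pole of the velocity}\label{app:pole}

We prove Lemma \ref{lem:pole}. Introduce the elements of $\cA$
\begin{gather*}
E(k_1,\dots,k_n)=\langle e^{\ii\bk\cdot\by}\rangle,\qquad
M(k_1,k_2;k_3,\dots,k_n)=\langle\ii(y_1-y_2)e^{\ii\bk\cdot\by}\rangle,\\
P(p;k_3,\dots,k_n)=M(0,p;k_3,\dots,k_n).
\end{gather*}
The function $M$ is antisymmetric in its first two arguments, so $P(0)=0$. We have
\[
M(p,q)=P(q;p)-P(p;q),\qquad
\Delta M(k_1,k_2;\dots)=-|\bk|^2M(k_1,k_2;\dots)+2(k_2-k_1)E(\bk).
\]
From \eqref{coal} we obtain
\begin{equation}\label{Lrel}
\begin{aligned}
-LE(p)&=p^2E(p),\\
-LP(p)&=(p^2+g)P(p)-2pE(p),\\
-LE(p,q)&=(p^2+q^2+g)E(p,q)-gE(p+q),\\
-LP(p;q)&=(p^2+q^2+2g)P(p;q)+gP(q;p)-gP(p+q)-2pE(p,q),
\end{aligned}
\end{equation}
and from \eqref{rule}, $S_p(\ii\bar y)=P(p)$ and
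\begin{equation}\label{Srel}
\begin{aligned}
S_qE(p)&=E(p,q)-E(p+q),\\
S_qP(p)&=(1-2a)P(p;q)+P(q;p)-P(p+q),\\
S_rE(p,q)&=2(1-a)E(p,q,r)+2aE(p+q,r)-E(p+r,q)-E(p,q+r),\\
S_rP(p;q)&=3(1-2a)P(p;q,r)+2a\big(P(p+q;r)+M(q,p;r)\big)\\
&\qquad-P(p+r;q)-P(p;q+r)-M(r,p;q).
\end{aligned}
\end{equation}
The function $P(p;q,r)$ involves four particles. For $N=3$ its coefficient $1-2a$ is zero, and the term is omitted.

\medskip
\noindent{\bf Values of $\fm$.} Let
\[
e_k=\fm E(k,-k),\quad p_k=\fm P(k;-k),\quad e_*=\fm E(1,1,-2),\quad m_*=\fm M(-2,1;1),\quad p_*=\fm P(1;1,-2).
\]
By reflection $p_{-k}=-p_k$, and so $\fm M(-k,k)=2p_k$. Besides \eqref{Lrel}, formula \eqref{coal} gives
\begin{align*}
-LE(1,1,-2)&=(6+3g)E(1,1,-2)-g\big(2E(1,-1)+E(2,-2)\big),\\
-LM(-2,1;1)&=(6+3g)M(-2,1;1)-6E(1,1,-2)-g\big(M(-1,1)+M(-2,2)\big),\\
-LP(1;1,-2)&=(6+6g)P(1;1,-2)-2E(1,1,-2)\\
&\qquad-g\big(M(-2,1;1)+P(2;-2)+P(-1;1)+P(1;-1)\big).
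\end{align*}
Since $\fm L=0$, we deduce
\begin{equation}\label{mval}
\begin{gathered}
e_k=\frac g{2k^2+g},\qquad p_k=\frac{2ke_k}{2k^2+g},\qquad e_*=\frac{g(2e_1+e_2)}{6+3g},\\
m_*=\frac{6e_*+2g(p_1+p_2)}{6+3g},\qquad p_*=\frac{2e_*+g(m_*+p_2)}{6+6g}.
\end{gathered}
\end{equation}
We also have $\fm P(-2;1,1)=p_*-m_*$. For $N=3$ we simply define $p_*$ by \eqref{mval}, since it is always multiplied by $1-2a$.

\medskip
\noindent{\bf Location of the poles.} Let $(p,q,r)$ be a permutation of $(1,1,-2)$. By \eqref{Lrel},
\[
GP(p)=\frac{P(p)+2E(p)/p}{p^2+g}.
\]
So $S_qGP(p)$ is a combination of $E(p+q)$, $P(p+q)$, $E(p,q)$, $P(p;q)+P(q;p)$ and $P(p;q)-P(q;p)$. On these five functions, in this order, $-L$ is triangular with diagonal entries
\[
r^2,\qquad r^2+g,\qquad p^2+q^2+g,\qquad p^2+q^2+3g,\qquad p^2+q^2+g .
\]
By \eqref{Srel}, their images under $\fm S_r$ are combinations of $1$ and of the numbers \eqref{mval} with $k=1,2$. The denominators of these numbers vanish only at $g=-1,-2,-8$. Hence $R_N$ is a real rational function, and its poles belong to
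\[
\{-8,\,-5,\,-4,\,-2,\,-5/3,\,-1,\,-2/3\}.
\]
The factor $2+3g$ appears only for $(p,q,r)=(1,1,-2)$, and only through $GP(1;1)$.

\medskip
\noindent{\bf The residue at $g=-2/3$.} The coefficient of $P(1;1)$ in $S_1GP(1)$ is $2(1-a)/(1+g)$, which equals $6(1-a)$ at $g=-2/3$. By \eqref{Lrel},
\[
(2+3g)\,GP(1;1)=P(1;1)+\frac{2E(1,1)+gE(2)/2}{2+g}+g\,\frac{P(2)+E(2)}{4+g}.
\]
At $g=-2/3$ the right-hand side is
\begin{equation}\label{eig}
P(1;1)+\frac32E(1,1)-\frac15P(2)-\frac9{20}E(2),
\end{equation}
and the rational functions \eqref{mval} take the values
\[
e_1=-\frac12,\quad e_2=-\frac1{11},\quad p_1=-\frac34,\quad p_2=-\frac6{121},\quad
e_*=\frac2{11},\quad m_*=\frac{261}{484},\quad p_*=\frac9{484}.
\]
Then \eqref{Srel} gives, at $g=-2/3$,
\begin{align*}
\fm S_{-2}P(1;1)&=3(1-2a)p_*+2ap_2-m_*=-\frac{117+51a}{242},&
\fm S_{-2}P(2)&=-2ap_2=\frac{12a}{121},\\
\fm S_{-2}E(1,1)&=2(1-a)e_*+2ae_2-2e_1=\frac{15-6a}{11},&
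\fm S_{-2}E(2)&=e_2-1=-\frac{12}{11}.
\end{align*}
The combination of these four values with the coefficients in \eqref{eig} is
\[
\frac{-(585+255a)+(2475-990a)-24a+594}{1210}=\frac{27(92-47a)}{1210}.
\]
We conclude that
\[
\lim_{g\to-2/3}(2+3g)R_N(g)=\frac{81}{605}(1-a)(92-47a).
\]
For $N\ge3$ we have $0<a\le1/2$, so this limit is not zero, and Lemma \ref{lem:pole} is proved.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{BBF} M. Bieniek, K. Burdzy and S. Finch, \emph{Non-extinction of a Fleming--Viot particle model}, Probab. Theory Related Fields, 153 (2012), pp. 293--332. The theorem number refers to arXiv:0905.1999.

\bibitem{BBP} M. Bieniek, K. Burdzy and S. Pal, \emph{Extinction of Fleming--Viot-type particle systems with strong drift}, Electron. J. Probab., 17 (2012), no. 11.

\bibitem{Bur} K. Burdzy, \emph{My favorite open problems}, online list, Problem 6.

\bibitem{BHIM} K. Burdzy, R. Ho{\l}yst, D. Ingerman and P. March, \emph{Configurational transition in a Fleming--Viot-type model and probabilistic interpretation of Laplacian eigenfunctions}, J. Phys. A, 29 (1996), pp. 2633--2642.

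\bibitem{BHM} K. Burdzy, R. Ho{\l}yst and P. March, \emph{A Fleming--Viot particle representation of the Dirichlet Laplacian}, Comm. Math. Phys., 214 (2000), pp. 679--703.

\bibitem{CCP} M. J. C\'aceres, J. A. Carrillo and B. Perthame, \emph{Analysis of nonlinear noisy integrate \& fire neuron models: blow-up and steady states}, J. Math. Neurosci., 1 (2011), no. 7.

\bibitem{CRSS} M. J. C\'aceres, P. Roux, D. Salort and R. Schneider, \emph{Global-in-time classical solutions and qualitative properties for the NNLIF neuron model with synaptic delay}, arXiv preprint, June 2018.

\bibitem{CCJS} P. Cardaliaguet, M. Cirant, J. Jackson and P. E. Souganidis, \emph{Uniform in time weak convergence for a Fleming--Viot particle system with hard killing}, arXiv:2609.22561 (2026).

\bibitem{CPSS} J. A. Carrillo, B. Perthame, D. Salort and D. Smets, \emph{Qualitative properties of solutions for the noisy integrate and fire model in computational neuroscience}, Nonlinearity, 28 (2015), pp. 3365--3388.

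\bibitem{CM} D. Cioranescu and F. Murat, \emph{A strange term coming from nowhere}, in Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997, pp. 45--93.

\bibitem{GK} I. Grigorescu and M. Kang, \emph{Immortal particle for a catalytic branching process}, Probab. Theory Related Fields, 153 (2012), pp. 333--361.

\bibitem{Kha} R. Khasminskii, \emph{Stochastic Stability of Differential Equations}, 2nd ed., Springer, 2012.

\bibitem{KN} S. M. Krone and C. Neuhauser, \emph{Ancestral processes with selection}, Theor. Popul. Biol., 51 (1997), pp. 210--237.

\bibitem{Kwa} M. Kwa\'snicki, \emph{Fleming--Viot couples live forever}, Probab. Theory Related Fields, 188 (2024); arXiv:2307.04143.

\bibitem{LL2} Y. Lin and T. Lu, \emph{Ancestral circulation beyond two Fleming--Viot particles}, arXiv:2610.12589 (2026).

\bibitem{LL1} Y. Lin and T. Lu, \emph{Branching explosion of Brownian Fleming--Viot systems}, arXiv:2610.18802 (2026).

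\bibitem{Lob} J.-U. L\"obus, \emph{A stationary Fleming--Viot type Brownian particle system}, Math. Z., 263 (2009), pp. 541--581.

\end{thebibliography}
\end{document}
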